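\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round,authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}

\title{\textbf{Choice by Rejection: A Short Proof of the Characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{BM21} that four axioms characterize Choice by Rejection, a procedure in which an agent discards the minimal alternatives of a transitive rationale and then maximizes a complete one. Sufficiency follows from a single reversal, taken against a maximal alternative above the chosen one. Necessity follows from a description of how one added alternative can change the choice. The proof shows that the axiom \textit{Never Chosen} is implied by the other three. We also show by example that the condition proposed for the variant with two transitive rationales is not necessary.
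\end{abstract}

\section{Introduction}

Two-stage procedures explain inconsistent choices by letting the shortlist vary with the menu. In \textbf{Choice by Rejection (CBR)}, due to Bhardwaj and Manocha (2021, henceforth BM), a decision maker (DM) drops each alternative that is worse than something on the menu and better than nothing on it. She then applies a second criterion to what is left. A new alternative can therefore push an old one off the shortlist, or pull one back on. The following example, patterned on BM's Example 2, shows both effects.

\medskip
\textbf{Example 1.} A traveler likes four hotels in the order $x,y,z,w$, but never books the lowest rated of several rated hotels. Hotel $z$ has four stars, $x$ has three, $w$ has two, and $y$ is unrated. From $\{x,y\}$ she books $x$. Adding $z$ pushes $x$ off her shortlist, and she books $y$. Adding $w$ as well pulls $x$ back on, and she books $x$ again.
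\medskip

The main theorem of BM characterizes CBR by four axioms. Their sufficiency proof passes through four lemmas: two restrictions on strong reversals, an exclusivity property, and a reduction of reversals to small menus. Their necessity proof treats two of the axioms by long case analyses.

In this paper we prove the same theorem, with the same axioms, and need none of those four lemmas. First, we obtain sufficiency from one extremal choice. If a chosen alternative were revealed to be rejected, we would compare it with a \textit{maximal} alternative above it, and the resulting reversal could be neither weak nor strong. Second, we derive all four axioms from the observation that pushing and pulling are the only ways in which an unchosen alternative can affect the choice. The argument is self-contained.

\subsection{Related Literature}

CBR is a relative of the Rational Shortlist Method of \citet{MM07}, which shortlists the maximal alternatives of the first rationale. \citet{BG20} study rejection of the worst alternative of a ranking, and the axiom Never Chosen comes from their work. BM's contraction axiom adapts a condition of \citet{ES08}, and their use of choice reversals follows \citet{Horan16}.

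Several ingredients of our proof are borrowed. The two kinds of reversal and the revealed relation are BM's. Lemma \ref{locate} formalizes a remark that they make after stating their contraction axiom, and the implications \eqref{weak} and \eqref{strong} are contained in their Lemma 5; we prove all of these here. We construct the second rationale essentially as they do, by the revealed preference method of \citet{Richter66}, which \citet{Tyson13} develops for shortlisting. The nearest precedent for our extremal step is the proof of BM's Lemma 6, which climbs a chain of strong reversals until Never Chosen fails. What we add is that starting at the top settles sufficiency at once, together with the short derivations of the axioms from Lemma \ref{switch}.

A later article, \citet{BM25}, axiomatizes the correspondence of non-rejected alternatives and an iterated version of it. We have seen only its abstract, so our comparisons are with the 2021 paper, which contains the only proof of the theorem known to us.

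Section \ref{prelim} defines the model. Section \ref{char} states the axioms and the theorem. Section \ref{trans} considers the transitive variant and Section \ref{final} concludes. The proof is in the Appendix.

\section{Preliminaries}\label{prelim}

Fix a finite set $X$ of alternatives. A \textit{menu} is a non-empty subset of $X$, and a \textit{choice function} $C$ selects one element $C(S)$ from each menu $S$. For distinct $x$ and $y$, we write $x\succ_c y$ when $C(\{x,y\})=x$. A \textit{rationale} is an asymmetric binary relation on $X$. It is \textit{complete} if it relates every two distinct alternatives. For a binary relation $R$, put
\[
\min(S,R)=\{x\in S:\ uRx\text{ for some }u\in S,\text{ and }xRv\text{ for no }v\in S\}.
\]
Note that an alternative related to nothing in $S$ is not in this set. We write $\max(A,P)$ for the set of $x\in A$ such that no $y\in A$ has $yPx$.

\begin{defn}
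A pair $(R,P)$, consisting of a transitive rationale $R$ and a complete rationale $P$, \textbf{represents} $C$ if $\max(S\setminus\min(S,R),P)=\{C(S)\}$ for every menu $S$. If there is such a pair, $C$ is \textbf{CBR representable}.
\end{defn}

Since $P$ is complete and asymmetric, the requirement on $S$ is equivalent to
\begin{equation}\label{rep}
C(S)\notin\min(S,R),\qquad\text{and}\qquad C(S)\,P\,y\ \text{ for every other }y\in S\setminus\min(S,R).
\end{equation}

\section{Behavioral Characterization}\label{char}

\subsection{Strong and Weak reversals}

Let $x,y,z$ be distinct. There is an \textit{$(xy)$ reversal due to $z$} if, for some menu $T$ containing all three,
\[
x\succ_c y,\qquad C(T\setminus\{z\})=x,\qquad C(T)=y.
\]
The reversal is \textbf{weak} if $x\succ_c z$ and \textbf{strong} if $z\succ_c x$, so it is always of exactly one kind. The revealed relation $\succ_R$ consists of the pairs given by the following two rules:
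\begin{itemize}
\item a \textbf{weak} $(xy)$ reversal due to $z$ gives $x\succ_R y$ and $y\succ_R z$;
\item a \textbf{strong} $(xy)$ reversal due to $z$ gives $z\succ_R x$.
\end{itemize}
We write $\gg$ for the transitive closure of $\succ_R$, which BM denote by $\overline{\succ}_R$. Both relations depend on $C$ alone.

\subsection{Axioms}

The four axioms of BM are as follows.

\medskip\noindent
\textbf{(A1) Never Chosen (NC):} If $|S|\ge 2$, then $C(S)\succ_c y$ for some $y\in S\setminus\{C(S)\}$.

\medskip\noindent
\textbf{(A2) Weak Contraction Consistency$^*$ (WCC$^*$):} If $\{x,y\}\subsetneq S$ and $C(S)\in\{x,y\}$, then $C(S\setminus\{z\})\in\{x,y\}$ for some $z\in S\setminus\{x,y\}$.

\medskip\noindent
\textbf{(A3) No binary cycles$^*$ (NBC$^*$):} If $x_1\succ_R x_2\succ_R\cdots\succ_R x_n$ with $n\ge2$, then $x_1\succ_c x_n$. Equivalently, $x\gg y$ implies $x\succ_c y$.\footnote{BM leave the range of $n$ implicit. Appendix \ref{indep} shows that their theorem also holds if (A3) is imposed only for $n\ge 3$.}

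\medskip\noindent
\textbf{(A4) Reject-WARP (R-WARP):} There are no menus $S,S'$ and distinct $x,y\in S\cap S'$ such that
\[
C(S)=x,\quad y\notin\min(S,\gg),\qquad C(S')=y,\quad x\notin\min(S',\gg).
\]

The first sentence of the next result is BM's Theorem 1. The second is a by-product of our proof.

\begin{theorem}\label{main}
A choice function is CBR representable if and only if it satisfies (A1)--(A4). Moreover, (A2)--(A4) alone are sufficient.
\end{theorem}

\paragraph{Outline of the proof:}
By WCC$^*$, an alternative can be chosen over one that beats it pairwise only if there is a reversal inside the menu. For necessity, a weak reversal is a pull and a strong reversal is a push, so the kind of reversal tells us how $P$ ranks the pair. For sufficiency, we take $\gg$ as the first rationale. R-WARP supplies the second, once we know that the chosen alternative is never $\gg$-minimal. If it were, we would take a maximal alternative above it. A weak reversal between the two would reveal something below the lower one, and a strong reversal would reveal something above the upper one. Both are impossible.

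\section{Transitive-CBR}\label{trans}

BM call $C$ \textit{Transitive-CBR} representable if $P$ can be taken to be a linear order. For distinct $x,y$, define
\begin{equation}\label{P1}
xP_1y\iff C(S)=x\text{ and }y\in S\setminus\min(S,\gg)\text{ for some menu }S.
\end{equation}
R-WARP says that $P_1$ is asymmetric. BM's axiom R-SARP says that $P_1$ is acyclic, and their Theorem 2 states that (A1)--(A3) and R-SARP characterize Transitive-CBR. The sufficiency half follows from our proof of Proposition \ref{suff}, by extending $P_1$ to a linear order. The necessity half fails.

\medskip
\textbf{Example 2.} Let $X=\{x,y,z,w\}$, let $R=\{(z,x),(w,x),(w,y)\}$, and let $P$ be the linear order $xPyPzPw$. The pair $(R,P)$ represents the following choice function.
\begin{center}
\begin{tabular}{|c|cccccc|cccc|c|}
\hline
$S$ & $xy$ & $xz$ & $xw$ & $yz$ & $yw$ & $zw$ & $xyz$ & $xyw$ & $xzw$ & $yzw$ & $xyzw$\\
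\hline
$C(S)$ & $x$ & $z$ & $w$ & $y$ & $w$ & $z$ & $y$ & $w$ & $z$ & $z$ & $z$\\
\hline
\end{tabular}
\end{center}
The only reversals are a strong $(xy)$ reversal due to $z$ and a strong $(yz)$ reversal due to $w$. Hence $\gg$ consists of $(z,x)$ and $(w,y)$. None of the menus $\{x,y\}$, $\{y,z\}$, $\{z,w\}$, $\{w,x\}$ has a $\gg$-minimal element, so $xP_1yP_1zP_1wP_1x$ and R-SARP is violated.
\medskip

Here $wP_1x$ although $xPw$. This shows that the necessity of R-WARP in Theorem \ref{main} cannot be proved by arguing that $P_1\subseteq P$.

\section{Final remarks}\label{final}

The exclusivity and small menu properties describe CBR behavior, but the characterization does not depend on them. The short proof also yields BM's identification of the smallest first rationale. By \eqref{incl}, the relation $\gg$ is contained in the first rationale of every representation, and by the proof of Proposition \ref{suff} it is itself the first rationale of one. Example 2 shows that the transitive variant calls for a different axiom, which we do not pursue here.

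\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{main}}

The first lemma is used in both directions.

\begin{lemma}\label{locate}
Let $C$ satisfy WCC$^*$. If $C(S)=y$, $x\in S$ and $x\succ_c y$, then there is an $(xy)$ reversal due to some $z\in S$.
\end{lemma}

\begin{proof}
Take a smallest $T$ with $\{x,y\}\subseteq T\subseteq S$ and $C(T)=y$. Since $x\succ_c y$, we have $T\ne\{x,y\}$. So WCC$^*$ gives $z\in T\setminus\{x,y\}$ with $C(T\setminus\{z\})\in\{x,y\}$. As $T$ is smallest, this choice is $x$.
\end{proof}

We begin with necessity. Given a representation $(R,P)$, say that $x$ \textit{dominates} $y$ if $xRy$, and that the members of $\min(S,R)$ are \textit{rejected} from $S$.

\begin{lemma}\label{switch}
Let $(R,P)$ represent $C$. Suppose that $x,y,z\in S$ are distinct, $C(S\setminus\{z\})=x$ and $C(S)=y$.
\begin{itemize}
\item[(a)] (Pull) If $yPx$, then $y$ dominates $z$ and no other member of $S$.
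\item[(b)] (Push) If $xPy$, then $x$ dominates no member of $S$, and $z$ is the one member of $S$ that dominates $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{rep}, $y$ is rejected from $S\setminus\{z\}$, so it is dominated there and dominates nothing there. It is not rejected from $S$, so it dominates $z$.

(b) By \eqref{rep}, $x$ is rejected from $S$, so it is dominated there and dominates nothing there. It is not rejected from $S\setminus\{z\}$, so only $z$ dominates it in $S$.
\end{proof}

\begin{proposition}\label{nec}
Every CBR representable choice function satisfies (A1)--(A4).
\end{proposition}

\begin{proof}
Let $(R,P)$ represent $C$.

\medskip\noindent
(i) \textit{WCC$^*$.} Let $\{x,y\}\subsetneq S$ and, without loss of generality, $C(S)=y$. If $S\setminus\{x,y\}$ has one element, delete it. Otherwise we can pick $z\in S\setminus\{x,y\}$ that is not the sole member of $S$ dominated by $y$. Let $w=C(S\setminus\{z\})$. If $w\in\{x,y\}$, we are done. If not, deleting $z$ changes the choice, and case (a) of Lemma \ref{switch} is excluded. By case (b), $w$ dominates nothing in $S$ and is dominated there only by $z$. Now delete $w$ instead of $z$. If this changed the choice, Lemma \ref{switch} would make $w$ either dominated by $y$ or dominate a member of $S$. Neither holds, so $C(S\setminus\{w\})=y$.

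\medskip\noindent
(ii) \textit{NC.} The argument in (i) allows $x=y$. So from any menu with two or more elements, some alternative can be deleted without changing the choice. Repeating this until a pair remains gives NC.

\medskip\noindent
(iii) \textit{NBC$^*$.} By \eqref{rep} applied to pairs, $R\subseteq{\succ_c}$. Consider an $(xy)$ reversal due to $z$. If $yPx$, then $x\succ_c y$ forces $xRy$, and Lemma \ref{switch}(a) gives $yRz$. Thus $xRz$, and the reversal is weak. If $xPy$, then Lemma \ref{switch}(b) gives $zRx$, and the reversal is strong. These two cases are exhaustive, so
\begin{align}
\text{a weak reversal has }\ & yPx,\ xRy\text{ and }yRz;\label{weak}\\
\text{a strong reversal has }\ & xPy\text{ and }zRx.\label{strong}
\end{align}
Hence ${\succ_R}\subseteq R$. As $R$ is transitive,
\begin{equation}\label{incl}
{\gg}\ \subseteq\ R\ \subseteq\ {\succ_c},
\end{equation}
which gives NBC$^*$.

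\medskip\noindent
(iv) \textit{R-WARP.} Suppose that $x,y,S,S'$ violate it. By symmetry, assume $x\succ_c y$. By (i) and Lemma \ref{locate}, there is an $(xy)$ reversal due to some $z\in S'$.

If it is weak, then $x\gg y$. Since $y\notin\min(S,\gg)$, we have $y\gg v$ for some $v\in S$. By \eqref{incl}, $y$ is not rejected from $S$. So $xPy$, contrary to \eqref{weak}.

If it is strong, then $z\gg x$. Since $x\notin\min(S',\gg)$, we have $x\gg v$ for some $v\in S'$. By \eqref{incl}, $x$ is not rejected from $S'$. So $yPx$, contrary to \eqref{strong}.
\end{proof}

We turn to sufficiency.

\begin{proposition}\label{suff}
Every choice function satisfying (A2)--(A4) is CBR representable.
\end{proposition}

\begin{proof}
By NBC$^*$, the transitive relation $\gg$ is asymmetric. We take it as the first rationale.

Suppose that $y=C(S)$ lies in $\min(S,\gg)$. Let $x$ be a $\gg$-maximal element of the non-empty finite set $\{u\in S:u\gg y\}$. Then $x\succ_c y$ by NBC$^*$, so Lemma \ref{locate} gives an $(xy)$ reversal due to some $z\in S$. If it is weak, then $y\gg z$, contrary to $y\in\min(S,\gg)$. If it is strong, then $z\gg x\gg y$, contrary to the maximality of $x$. Hence $C(S)\notin\min(S,\gg)$ for every menu $S$.

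By R-WARP, the relation $P_1$ defined in \eqref{P1} is asymmetric. Extend it to a complete rationale $P$ by orienting the remaining pairs arbitrarily. By the definition of $P_1$, we have $C(S)\,P\,y$ for every other $y\in S\setminus\min(S,\gg)$. So $(\gg,P)$ satisfies \eqref{rep}.
\end{proof}

Propositions \ref{nec} and \ref{suff} together give Theorem \ref{main}.

\subsection{Independence of axioms}\label{indep}

By Theorem \ref{main}, (A2)--(A4) imply NC. BM offer as evidence for the independence of NC the choice function with $y\succ_c x$, $z\succ_c x$, $y\succ_c z$ and $C(\{x,y,z\})=x$. It has a weak $(yx)$ reversal due to $z$, so $x\succ_R z$ although $z\succ_c x$. It therefore violates (A3), but only at $n=2$.

One might for this reason read (A3) as applying only to $n\ge3$. The next lemma shows that (A1) and (A4) then supply the case $n=2$. So BM's characterization by (A1)--(A4) follows from our proof under either reading.

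\begin{lemma}
NC and R-WARP imply ${\succ_R}\subseteq{\succ_c}$.
\end{lemma}

\begin{proof}
The only case not immediate from the definitions is the pair $y\succ_R z$ given by a weak $(xy)$ reversal due to $z$, on a menu $T$ say. Suppose that $z\succ_c y$, and let $t=C(\{x,y,z\})$. By NC, $t\ne y$. If $t=x$, then $t\gg y$. If $t=z$, there is a weak $(xz)$ reversal due to $y$, and again $t\gg y$. Thus $t\notin\min(T,\gg)$ and $C(T)=y$. Also $y\notin\min(\{x,y,z\},\gg)$, because $y\gg z$. This violates R-WARP.
\end{proof}

\end{document}
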